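\documentclass[letterpaper,12pt]{article}
\usepackage[textwidth=6.0in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{plain}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
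\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Hdg}{\mathsf{Hdg}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\darrow}{\!\downarrow\!}

\begin{document}

\title{Quotients of Categories of Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which algebraic polarized Tate triples over $\Q$ are normal
quotients of tannakian categories of rational Hodge structures, and we give a
sufficient condition for countably generated triples. It follows that, under the
Tate and standard conjectures, the motives over any countable algebraically
closed field of characteristic $p$ form such a quotient, compatibly with
polarizations and with \'etale cohomology.
\end{abstract}

\section*{Introduction}

Let $\sQ$ be a polarized Tate triple over $\Q$ with a nonzero object of odd
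weight. Can $\sQ$ be built out of Hodge structures? If $\sQ$ has no $\Q$-valued
fibre functor, it cannot consist of Hodge structures, but it may still be a
quotient in the sense of Milne 2007. By a \emph{Hodge cover} of $\sQ$ we mean a
tannakian subcategory $\sT$, containing $\Q(1)$, of the category of polarizable
rational Hodge structures, together with a functor $q\colon\sT\to\sQ$ such that
\begin{enumerate}
\item $q$ is a normal quotient functor, and
\item $q$ is a morphism of Tate triples, and is compatible with the polarizations.
\end{enumerate}
Because $q$ is normal, Milne's theory then recovers $\sQ$ from $\sT$ and one
$\Q$-valued fibre functor on a subcategory of $\sT$.

The basic example is the reduction functor from CM motives to abelian motives
over $\overline{\mathbb{F}}_p$ (Langlands and Rapoport 1987; Milne 1994, 1999,
2002). With the Hodge conjecture for CM abelian varieties (OpenAI 2026), this
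has become an unconditional statement about algebraic cycles; see Milne 2026. The
example rests on the commutativity of the fundamental groups and on lifting to
characteristic zero. Over larger fields of characteristic $p$ the groups are not
commutative, and there are abelian varieties whose monodromy representations occur
for no abelian variety in characteristic zero (examples of B\"ultel and Katz;
see the introduction to Broe and Jiang 2026).

We show that Hodge covers exist nevertheless. Let $Z$ be the centre of
the fundamental group $\pi(\sQ)$. We prove that an algebraic $\sQ$ has a Hodge
cover if and only if $\pi(\sQ)/Z$ is connected and the Galois module
$X^*(Z)\otimes\Q$ is generated by one element. In particular, the class of the
gerbe of $\sQ$ is never an obstruction. A countably generated $\sQ$ has a Hodge
cover if $\pi(\sQ)/Z$ is connected and the elements of $X^*(Z)\otimes\Q$ are
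determined by their ``slopes'' at some prime. In both cases, we can arrange that
only CM Hodge structures become trivial in $\sQ$, and that a prescribed adelic fibre
functor on $\sQ$ pulls back to the Betti fibre functor (Theorem \ref{main}).
This is a converse to the passage from polarized categories to polarized quotients
in Milne 2007, \S3.

These results are unconditional. Their application to motives in characteristic
$p$ (Theorem \ref{motives}) assumes the Tate and standard conjectures, of which we
prove no new case. We do not claim that the Hodge structures we construct come from
geometry, and we do not treat the crystalline realization.

When $\sQ$ is itself required to be a category of Hodge structures, the question is
that of recognizing Mumford--Tate groups, for which see Green, Griffiths, and Kerr
2012 and Patrikis 2016. Our Steps 3 and 4 in \S3 are relative forms of familiar
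arguments from that subject (cf.\ Serre 1994, III 4.5; Deligne 1972, 7.5). The
reduction of a reductive gerbe to its centre goes back to Giraud and Douai (cf.\
Borovoi 1993). The main new point is that the resulting class can be killed by
enlarging the centre so economically that it remains the centre of a
Mumford--Tate group, even after infinitely many enlargements (Proposition
\ref{kill}).

\paragraph{Notation:}
We fix $\overline{\Q}\subset\C$, and write $\Gamma$ for $\Gal(\overline{\Q}/\Q)$,
$\Gamma_M$ for the subgroup fixing a number field $M$, and $\iota$ for complex
conjugation. The gerbe of right $G$-torsors is $BG$, and $\omega_B$ is the forgetful
functor on $\Rep(G)$ or on Hodge structures. We write $\A$ for the restricted product
of the fields $\Q_\ell$ over a fixed set of primes $\ell$, and $\approx$ for
isomorphism.

\section{Preliminaries}

Our terminology is that of Deligne and Milne 1982 and Milne 2007. A tannakian
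category is \emph{countably generated} if it is the union of an increasing sequence
of algebraic tannakian subcategories.

\subsection{Gerbes and quotients}

\begin{plain}\label{gerbes}
Exact tensor functors $q\colon\Rep(G)\to\sQ$ correspond to morphisms of gerbes
$\varphi\colon\Fib(\sQ)\to BG$, where
$\varphi(\omega)=\underline{\Isom}^\otimes(\omega_B,\omega\circ q)$. Let $\omega_0$
be a $\Q$-valued fibre functor on a tannakian subcategory $\sQ'$ of $\sQ$. The pairs
$(\omega,a)$, with $\omega$ a fibre functor on $\sQ$ and $a$ an isomorphism
$\omega_0\to\omega|\sQ'$, form a gerbe $(\omega_0\darrow\Fib(\sQ))$. Its band is
the kernel of the map from the band of $\sQ$ to that of $\sQ'$ (Milne 2007, 1.2, 1.4).
\end{plain}

\begin{plain}\label{quot}
An exact tensor functor $q\colon\sT\to\sQ$ is a normal quotient functor if it
identifies $\pi(\sQ)$ with a normal subgroup of $q(\pi(\sT))$. This subgroup is then
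$q(H)$ for some $H\subset\pi(\sT)$, and $q$ defines a $\Q$-valued fibre functor
$\omega^q$ on the subcategory $\sT^H$ of objects with trivial $H$-action. The category
$\sQ$ is equivalent to the quotient $\sT/\omega^q$, and
\begin{equation}\label{hom}
\Hom(qV,qW)=\omega^q(\underline{\Hom}(V,W)^H)
\end{equation}
(ibid., 2.2, 2.3, 2.5).
\end{plain}

\begin{plain}\label{adjoint}
A gerbe over $\Q$ that is locally bound by a connected adjoint semisimple group is
neutral. Indeed, such a group acts simply transitively on its pinnings. Hence,
over $\overline{\Q}$, any two pairs consisting of an object and a pinning of its
automorphism group are uniquely isomorphic, and such a pair descends to $\Q$.
\end{plain}

\begin{plain}\label{centre}
Let $H$ be an algebraic group with $H^\circ$ reductive, and let $Z$ be its centre. If
$H/Z$ is connected, then $H=H^\circ Z$, and so $H/Z$ is the adjoint group of $H^\circ$.
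Every quotient $H'$ of $H$ then has the same property. Moreover $Z$ maps onto the centre
of $H'$, because the normal subgroups and the quotients of an adjoint group are products
of its simple factors.
\end{plain}

\subsection{Polarizations}

A Tate triple $(\sQ,w,\mathbb{T})$ over $\Q$ is \emph{polarized} if $\sQ_{(\R)}$ is
equipped with a graded polarization $\Pi$. The element $w(z)$ acts as $z^n$ in weight
$n$. We write $t$ for the character of $\pi(\sQ)$ defined by $\mathbb{T}$, so that
$t\circ w=-2$. We often omit the subscript $(\R)$.

\begin{plain}\label{xi}
Let $\sV$ be the Tate triple over $\R$ whose objects are the $\Z$-graded complex vector
spaces with a semilinear automorphism of square $(-1)^n$ in degree $n$, and let
$\Pi^{\sV}$ be its canonical polarization. If $\sQ$ is algebraic and polarized and
$w(-1)\neq1$, then there is a morphism of Tate triples $\xi_\Pi\colon\sQ_{(\R)}\to\sV$,
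unique up to isomorphism, such that a form lies in $\Pi$ if and only if its image lies in
$\Pi^{\sV}$ (Deligne and Milne 1982, 5.20). On the objects of weight zero, $\xi_\Pi$
is a real fibre functor whose automorphism group is anisotropic (Milne 2007, 3.1). In
particular, the identity component of $\pi(\sQ)$ is reductive.

If $\sQ$ is not algebraic, then $\xi_\Pi$ is still defined, up to isomorphism, on each
algebraic subtriple: restrict it from a larger one containing an object of odd weight.
\end{plain}

\begin{plain}\label{cm}
Let $S$ be a group of multiplicative type over $\Q$ with homomorphisms
$w\colon\Gm\to S$ and $t\colon S\to\Gm$. Consider the condition
\begin{equation}\label{star}
\chi+\iota\chi=-\langle\chi,w\rangle\,t\qquad\text{for all }\chi\in X^*(S).
\end{equation}
It holds for the centre $Z$ of $\pi(\sQ)$ when $\sQ$ is polarized. To see this, choose a
simple object $X$ of $\sQ_{(\C)}$ with central character $\chi$. It has weight
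$n=\langle\chi,w\rangle$, and $\Pi$ provides a nondegenerate form
$X\otimes\overline{X}\to\mathbb{T}^{\otimes-n}$.

We call a group $K$ of multiplicative type \emph{odd} if $\iota=-1$ on $X^*(K)$. An odd
algebraic group splits over a CM field. If $S$ satisfies (\ref{star}), then every
subgroup of $\Ker(t)$ is odd.
\end{plain}

\begin{plain}\label{xig}
Let $G$ be an algebraic group over $\Q$ with a central cocharacter $w$ and a character $t$
such that $t\circ w=-2$. An element $g\in G(\C)$ with $g\bar g=w(-1)$ and $t(g)=1$
defines a morphism of Tate triples
\[
\xi_g\colon\Rep(G)_{(\R)}\to\sV,\qquad V\mapsto(V_\C,\ v\mapsto g\bar v).
\]
Every complex fibre functor is isomorphic to $\omega_B\otimes\C$, and so every morphism
of Tate triples to $\sV$ is isomorphic to some $\xi_g$. Moreover $\xi_g\approx\xi_{g'}$
if and only if $g'=u^{-1}g\bar u$ for some $u\in G(\C)$ with $t(u)=1$. The automorphism
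group of the tensor functor $\xi_g$ is the real form of $G_\C$ with conjugation
$x\mapsto g\bar xg^{-1}$.
\end{plain}

\begin{plain}\label{hodge}
Let $\mathbb{S}=\Res_{\C/\R}\Gm$. With $G$ as above and connected, let
$h\colon\mathbb{S}\to G_\R$ satisfy $h|\Gm=w$ and $t(h(z))=(z\bar z)^{-1}$, and suppose
that $\ad h(i)$ is a Cartan involution of $\Ker(t)_\R$. Then $h$ gives each
representation of $G$ a polarizable Hodge structure, and $t$ becomes $\Q(1)$. The
polarization of Hodge theory is the one that $\xi_{h(i)}$ maps to $\Pi^{\sV}$ (cf.\
Deligne and Milne 1982, \S5).\footnote{With the opposite sign convention, $h(i)$ is replaced by its
inverse. The two conventions are exchanged by $h(z)\mapsto h(\bar z)$, and so the choice
does not affect our results.} We call $h$ \emph{generic} if it factors through no proper
$\Q$-subgroup of $G$. In this case, $h$ identifies $\Rep(G)$ with a tannakian subcategory
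of the category $\Hdg$ of polarizable rational Hodge structures.
\end{plain}

\subsection{Galois modules and torsors}

\begin{plain}\label{cyclic}
Let $X$ be a finite-dimensional $\Q$-vector space with a continuous action of $\Gamma$.
For an irreducible complex representation $\rho$ of $\Gamma$, let $m_\rho(X)$ be its
multiplicity in $X_\C$. An element of $X_\C$ consists of $m_\rho(X)$ vectors in each
$\rho$, and it generates $X_\C$ if and only if each of these families is linearly
independent. Therefore:
\begin{enumerate}
\item $X$ is \emph{cyclic} (generated by one element) if and only if
$m_\rho(X)\leq\dim\rho$ for all $\rho$, in which case its dual is also cyclic;
\item if $X$ is cyclic and $x'$ generates a quotient of $X$, then the generators of $X$
lying over $x'$ form a nonempty Zariski open subset of the fibre over $x'$.
\end{enumerate}
For a group $S$ of multiplicative type, we write $X(S)=X^*(S)\otimes\Q$ and
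$m_\rho(S)=m_\rho(X(S))$.
\end{plain}

\begin{plain}\label{slope}
Let $D\subset\Gamma$ be a decomposition group at a prime $p$. A \emph{slope function at
$p$} on a discrete $\Q[\Gamma]$-module $X$ is a $D$-invariant linear form $\nu$ whose
$\Gamma$-conjugates have no common zero other than $0$. The map
$x\mapsto(\sigma\mapsto\nu(\sigma x))$ then embeds $X$ in the locally constant functions
on $D\backslash\Gamma$, and so
\[
m_\rho(X)\leq\dim\rho^D\qquad\text{for all }\rho.
\]
\end{plain}

\begin{lemma}\label{adelic}
Let $N$ be a connected reductive group over $\Q$.
\begin{enumerate}
\item An $N$-torsor over $\A$ is trivial over almost all $\Q_\ell$. If it is trivial over
every $\Q_\ell$, then it is trivial.
\item If $N_\R$ has an anisotropic maximal torus, then every $N$-torsor over $\A$ comes
from one over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The torsor is affine and of finite presentation. Hence, for some finite set $\Sigma$,
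it descends to a torsor over $\prod_{\ell\in\Sigma}\Q_\ell\times\prod_{\ell\notin\Sigma}\Z_\ell$
under a smooth model of $N$ with connected fibres. By the theorems of Lang and Hensel, this has a
$\Z_\ell$-point for each $\ell\notin\Sigma$. An affine scheme over a product of rings has a
section if it has one over each factor.

(b) Let $\Lambda$ be the algebraic fundamental group of $N$, i.e., the cocharacters of a
maximal torus modulo the coroots. There is an exact sequence
\[
H^1(\Q,N)\to\bigoplus\nolimits_vH^1(\Q_v,N)\to(\Lambda_\Gamma)_{\mathrm{tors}},
\]
in which the second map is a sum of local maps, functorial in the group (Kottwitz 1986, 1.2,
2.6; Borovoi 1998, \S5). For an anisotropic maximal torus $T$ of $N_\R$, we have
$H^1(\R,T)=X_*(T)/2X_*(T)$, and this maps onto $\Lambda_\Gamma$. Thus any family of
classes at the finite primes, almost all trivial, can be completed at the real prime to the
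family defined by a torsor $P$ over $\Q$. Do this for the classes of the given torsor $P'$,
and apply (a) to $\underline{\Isom}(P_\A,P')$.
\end{proof}

\section{Enlarging a group of multiplicative type}

It is easy to kill a class in $H^2(\Q,K_1)$ by embedding $K_1$ in a product of large induced
tori. However, this increases the multiplicities $m_\rho(K_1)$, which in the centre of a
Mumford--Tate group are bounded by $\dim\rho$. We need an embedding that adds only new
representations, and adds them with small multiplicity.

\begin{proposition}\label{kill}
Let $K_1$ be an odd algebraic group of multiplicative type over $\Q$, and let
$a\in H^2(\Q,K_1)$. Let $M$ be a number field, and let $D$ be a decomposition group at a
prime $p$. There exists an odd torus $K\supset K_1$ such that $a$ maps to zero in
$H^2(\Q,K)$ and every irreducible constituent $\rho$ of $X(K/K_1)_\C$ satisfies
\begin{equation}\label{room}
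\rho|\Gamma_M\text{ is nontrivial},\qquad m_\rho(K/K_1)\leq\dim\rho-\dim\rho^D.
\end{equation}
\end{proposition}

For a CM field $E$, Galois over $\Q$, with maximal totally real subfield $E^+$, let $U$ be the
kernel of the norm map $\Res_{E/\Q}\Gm\to\Res_{E^+/\Q}\Gm$. It is an odd torus, and
$X^*(U)=\Z[\Gal(E/\Q)]/(1+\iota)$.

\begin{lemma}\label{killU}
The proposition is true when $K_1$ is the $m$-torsion subgroup $U[m]$ of $U$.
\end{lemma}

\begin{proof}
We may suppose that $M$ is Galois and contains $E$. By Hilbert's theorem 90,
$H^1(\Q,U)=E^{+\times}/\mathrm{Nm}(E^\times)$, which is killed by $2$, and $H^2(L,U)$ injects
into $\Br(E\otimes L)$ for every number field $L$. Let $\Sigma$ consist of $p$ and the primes
below the places at which the image of $a$ in $\Br(E)$ is ramified. Put $n=4m[E:\Q]$.

Choose totally real fields $L_1,L_2$ of degree $n$ in which the primes of $\Sigma$ are inert,
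and such that the action of $\Gamma_M$ on their embeddings maps it onto $S_n\times S_n$. To obtain
$L_1$, use weak approximation to find a monic polynomial that has $n$ real roots, is irreducible
modulo the primes in $\Sigma$, and has each possible factorization type modulo some large prime
that splits completely in $M$. To obtain $L_2$, repeat this with $M$ enlarged to contain the Galois
closure of $L_1$.

For a totally real field $L$, let $R(L)$ be the kernel of the norm map $\Res_{L/\Q}U_L\to U$.
It is an odd torus, with
\[
X^*(R(L))=X^*(U)\otimes\bigl(\Z[\Hom(L,\overline{\Q})]/\Z\bigr),
\]
and it contains $U[m]$ when $m$ divides $[L:\Q]$. We take $K=R(L_1L_2)$. Consider the exact sequence
\[
H^1(\Q,U)\xrightarrow{\ \delta\ }H^2(\Q,R(L_1))\longrightarrow H^2(L_1,U).
\]
At the places above $\Sigma$, the local degrees of $EL_1/E$ are divisible by $m$. As $E$ has no real
places, $a$ becomes zero in $\Br(EL_1)$. Hence its image in $H^2(\Q,R(L_1))$ is $\delta(b)$ for
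some $b$. The inclusion $\Res_{L_1/\Q}U\to\Res_{L_1L_2/\Q}U$ gives a map between the sequences
defining $R(L_1)$ and $K$, and this map is multiplication by $n$ on $U$. Therefore the image of $a$
in $H^2(\Q,K)$ is the boundary of $nb$, which is zero because $n$ is even.

Let $\sigma_1,\sigma_2$ be the standard representations, of dimension $n-1$, of the two copies
of $S_n$. As $\Gamma$ maps onto $\Gal(E/\Q)\times S_n\times S_n$, the irreducible constituents of
$X(K/K_1)_\C=X(K)_\C$ are the representations $\rho=\tau\otimes\sigma$ with $\tau$ a constituent of
$X(U)_\C$ and $\sigma\in\{\sigma_1,\sigma_2,\sigma_1\otimes\sigma_2\}$. Each occurs with multiplicity
$\dim\tau$ and is nontrivial on $\Gamma_M$. The image of $D$ in either copy of $S_n$ has order
$n>[E:\Q]$, and so the image of $D\cap\Gamma_E$ is nontrivial. No nontrivial element of $S_n$ acts
as a scalar in the standard representation, and so $D\cap\Gamma_E$ acts nontrivially on $\sigma$. Thus
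\[
\dim\rho^D\leq\dim\tau\,(\dim\sigma-1)=\dim\rho-m_\rho(K/K_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{kill}]
When $m$ is a multiple of the order of $K_1/K_1^\circ$, the map $x\mapsto x^m$ gives an exact sequence
\[
1\to F\to K_1\to K_1^\circ\to1
\]
with $F$ finite and $K_1=F\cdot K_1^\circ$. The group $H^2(\Q,K_1^\circ)$ is torsion, and so we can
choose $m$ so that $a$ comes from a class $a_F\in H^2(\Q,F)$. Let $E$ be a Galois CM field splitting $F$.
As $F$ is odd, a set of $r$ generators of $X^*(F)$ defines an embedding $F\to U[m]^r$. Apply the
lemma in turn to the $r$ components of the image of $a_F$, each time enlarging $M$ so that it splits
the tori already constructed. We obtain odd tori $R_1,\ldots,R_r$ whose rational character modules have
no constituent in common, and an embedding of $F$ in $R=\prod R_j$ that kills $a_F$.

Let $K=(K_1\times R)/F$, with $F$ embedded antidiagonally. It is odd, and it is connected because it is
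generated by $K_1^\circ$ and $R$. The image of $a$ in $H^2(\Q,K)$ comes from the image of $a_F$ in
$H^2(\Q,R)$, and so is zero. Finally, $K/K_1=R/F$ satisfies (\ref{room}).
\end{proof}

\section{Hodge covers}

\begin{theorem}\label{main}
Let $\sQ$ be a countably generated polarized Tate triple over $\Q$ with $w(-1)\neq1$, and let $Z$ be
the centre of $\pi(\sQ)$.
\begin{enumerate}
\item If $\sQ$ is algebraic, then it has a Hodge cover if and only if $\pi(\sQ)/Z$ is connected and
$X(Z)$ is cyclic.
\item If $\pi(\sQ)/Z$ is connected and $X(Z)$ has a slope function at some prime, then $\sQ$ has a
Hodge cover.
\item In (a) and (b), the cover $q\colon\sT\to\sQ$ can be chosen so that the objects that become trivial
are of CM type. Given a fibre functor $\omega_f$ on $\sQ$ over $\A$, it can be chosen so that, in addition,
$\omega_f\circ q\approx\omega_B\otimes\A$.
\end{enumerate}
\end{theorem}

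We construct the cover one algebraic subtriple at a time. Until the proof of the theorem, we assume
that $\pi(\sQ)/Z$ is connected, and we fix a decomposition group $D$ and a fibre functor $\omega_f$.
If no $\omega_f$ is given, then condition (c) and Step 2 below are to be omitted.

\subsection{Lifts}

\begin{plain}\label{lift}
A \emph{lift} of an algebraic subtriple $\sQ'$ of $\sQ$ consists of the following.
\begin{enumerate}
\item A connected reductive group $G$ over $\Q$ with $w$ and $t$ as in \ref{xig}, such that $\Ker(t)$ is
connected and the centre $S$ of $G$ is a torus satisfying (\ref{star}).
\item A morphism of Tate triples $q\colon\Rep(G)\to\sQ'$ that identifies $\pi(\sQ')$, over $\overline{\Q}$,
with a subgroup $H$ of $G$ such that $G=H\cdot S$.
\item An isomorphism $\alpha\colon\omega_B\otimes\A\to\omega_f\circ q$.
\item A homomorphism $h\colon\mathbb{S}\to G_\R$ as in \ref{hodge} such that $\xi_\Pi\circ q\approx\xi_{h(i)}$.
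\end{enumerate}
By (b), $q$ is a normal quotient functor, the centre $Z'$ of $\pi(\sQ')$ is $H\cap S$, and $q$ restricts to an
equivalence $\Rep(G/S)\to\sQ'^{Z'}$. By (d), \ref{xi}, and \ref{hodge}, $q$ is compatible with the polarizations.
Thus a lift with $h$ generic is a Hodge cover.
\end{plain}

\begin{plain}\label{base}
The subtriple $\sQ_0$ generated by $\mathbb{T}$ has a lift with $G=\Gm$, $t$ the identity, $q$ an equivalence,
and $h(z)=(z\bar z)^{-1}$. Here $h$ is generic, and $\alpha$ exists by Lemma \ref{adelic}(a).
\end{plain}

\begin{proposition}\label{extend}
Let $\sQ'\subset\sQ''$ be algebraic subtriples of $\sQ$, and let $Z'$ and $Z''$ be the centres of their
fundamental groups. Let $(G',q',\alpha',h')$ be a lift of $\sQ'$, let $S'$ be the centre of $G'$, and let $M$ be
a number field. There exist a lift $(G,q,\alpha,h)$ of $\sQ''$, with centre $S$, and a surjection $G\to G'$ such that:
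\begin{enumerate}
\item $h$ maps to $h'$, and the restriction of $(q,\alpha)$ to $\Rep(G')$ is isomorphic to $(q',\alpha')$;
\item $X(S/Z'')\approx X(S'/Z')\oplus Y$, where each constituent $\rho$ of $Y_\C$ is nontrivial on $\Gamma_M$ and
has $m_\rho(Y)\leq\dim\rho-\dim\rho^D$;
\item if $h'$ is generic and $X(S)$ is cyclic, then $h$ is generic.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the group and the functor.} The forgetful functor on $\Rep(G'/S')$ gives a $\Q$-valued fibre functor
on $\sQ'^{Z'}$. Its extensions to $\sQ''^{Z''}$ form a gerbe whose band is connected and adjoint (\ref{gerbes},
\ref{centre}). By \ref{adjoint}, it has a $\Q$-valued extension $\omega_0$. As $Z''$ acts trivially on
$\pi(\sQ'')$, we can form the algebraic group $H=\omega_0(\pi(\sQ''))$ over $\Q$. Its centre is $Z''$. The gerbe
\[
\mathcal{Z}=(\omega_0\darrow\Fib(\sQ''))
\]
is bound by $Z''$, and for each object $(\omega_1,a_1)$ of $\mathcal{Z}$, the isomorphism $a_1$ identifies $H$ with
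$\underline{\Aut}^\otimes(\omega_1)$.

Let $\varphi'\colon\Fib(\sQ'')\to BG'$ be the morphism defined by $q'$. For $z=(\omega_1,a_1)$ in $\mathcal{Z}$, the
isomorphism $a_1$ gives a section of the $G'/S'$-torsor $\varphi'(\omega_1)/S'$. Its inverse image in
$\varphi'(\omega_1)$ is an $S'$-torsor $\psi'(z)$. For $x\in H$ and $y\in\psi'(z)$, define $f(x)\in G'$ by
\[
\varphi'(x)(y)=y\cdot f(x).
\]
This is independent of $y$ and $z$, and so defines a homomorphism $f\colon H\to G'$ over $\Q$. We have
$f(H)S'=G'$ and $f(Z'')=Z'$, and $\psi'\colon\mathcal{Z}\to BS'$ is a morphism bound by $f|Z''$.

Because $w$ factors through $Z'$, there is a subtorus $S_0$ of $S'\cap\Ker(t)$ such that $S_0\to S'/Z'$ is an isogeny.
Put $S_1=Z''\times S_0$, and let $K_1$ be the kernel of the surjection $S_1\to S'$. By \ref{cm}, $S_1$ satisfies
(\ref{star}), and so $K_1$ is odd. Consider the liftings of $\psi'$ to a morphism $\mathcal{Z}\to BS_1$ bound by the
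inclusion of $Z''$. Over a base where $\mathcal{Z}$ has an object $z$, to give such a lifting is to lift the torsor
$\psi'(z)$ to $S_1$. Hence the liftings form a gerbe bound by $K_1$. Let $a\in H^2(\Q,K_1)$ be its class, choose
$K\supset K_1$ as in Proposition \ref{kill}, and put
\[
S=(S_1\times K)/K_1.
\]
Then $S$ is an extension of $S'$ by $K$, and hence is a torus. It contains $Z''$ and satisfies (\ref{star}), and (b)
holds with $Y=X(K/K_1)$. The gerbe of liftings of $\psi'$ to $BS$ has as its class the image of $a$ in $H^2(\Q,K)$, which
is zero. We therefore obtain a morphism $\psi\colon\mathcal{Z}\to BS$, bound by $Z''\subset S$, together with functorial
equivariant maps $r\colon\psi(z)\to\psi'(z)$.

Let $G=(H\times S)/Z''$. Its centre is $S$, and $G/S=H/Z''$. The maps $f$ and $S\to S'$ define a surjection $G\to G'$. Its
kernel $N$ is an extension of $\Ker(G/S\to G'/S')$ by $K$, and so is connected. We pull $t$ back from $G'$, and we take
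$w$ from $Z''$. Then \ref{lift}(a) holds.

For a fibre functor $\omega$ on $\sQ''$, choose locally an object $z=(\omega_1,a_1)$ of $\mathcal{Z}$, and form the $G$-torsor
\[
\varphi(\omega)=\underline{\Isom}^\otimes(\omega_1,\omega)\wedge^{Z''}\psi(z).
\]
The automorphisms of $z$ act trivially on it. It is therefore independent of $z$ up to a canonical isomorphism, and we
obtain a morphism $\varphi\colon\Fib(\sQ'')\to BG$. On the automorphisms of $\omega_1$, it is the inclusion $H\to G$. The maps
$(u,y)\mapsto\varphi'(u)(r(y))$ identify the composite of $\varphi$ and $BG\to BG'$ with $\varphi'$. Thus $\varphi$
defines a functor $q\colon\Rep(G)\to\sQ''$ that extends $q'$ and satisfies \ref{lift}(b).

For later use, we note that the real form of $G_1=\Ker(t)$ defined by $\xi_\Pi\circ q$ is compact. Indeed, its adjoint group is the
automorphism group of $\xi_\Pi|\sQ''^{Z''}$, which is anisotropic by \ref{xi}, and its centre is odd. It follows that $N_\R$ is an
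inner form of a compact group, and so it has an anisotropic maximal torus.

\medskip
\emph{Step 2: the finite primes.} The pair $(\omega_f\circ q,\alpha')$ is an extension to $\Rep(G)$, over $\A$, of the forgetful
functor on $\Rep(G')$. Such extensions are the same as $N$-torsors. By Lemma \ref{adelic}(b), the pair is isomorphic to one coming from
a $\Q$-valued extension $\omega$. Replace $G$ by $\underline{\Aut}^\otimes(\omega)$. This does not change the category $\Rep(G)$,
the centre $S$, or the quotient $G'$, and now $\alpha'$ extends to an isomorphism $\alpha$ as in \ref{lift}(c).

\medskip
\emph{Step 3: the real prime.} Write $\xi_\Pi\circ q\approx\xi_g$ as in \ref{xig}. Because $G(\C)\to G'(\C)$ is surjective, we may choose
$g$ so that it maps to $h'(i)$. Put $\varepsilon=w(-1)$, and let $\theta(x)=g\bar xg^{-1}$. This is a compact conjugation of $G_1(\C)$,
and $\theta(g)=\varepsilon g^{-1}$. Consider the polar decomposition
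\[
g=C\exp(y),\qquad\theta(C)=C,\quad\theta(y)=-y.
\]
We have $C\exp(-y)=\varepsilon C^{-1}\exp(-\ad(C)y)$, and so, by uniqueness, $C^2=\varepsilon$ and $\ad(C)y=y$. The image $h'(i)$ of
$g$ is fixed by the conjugation that $\theta$ induces on $G'(\C)$, and so $y\in\Lie(N)_\C$. Both $C$ and $u=\exp(y/2)$ commute with $g$.
Hence $\bar C=C$ and $\bar u=u^{-1}$, and so $u^{-1}g\bar u=C$. We may therefore replace $g$ by $C$. Thus
\[
C\in G_1(\R),\qquad C^2=\varepsilon,\qquad C\mapsto h'(i),\qquad\xi_\Pi\circ q\approx\xi_C,
\]
and $\ad C$ is a Cartan involution of $G_{1,\R}$.

Choose a maximal torus $T'$ of $G'_\R$ containing $h'(\mathbb{S})$. The connected centralizer of $C$ maps onto the connected centralizer of
$h'(i)$, which contains $T'$. It therefore has a maximal torus $T$, defined over $\R$, that maps onto $T'$. The torus $T$ is maximal in $G_\R$,
and so it contains $C$. The kernel $T_N=T\cap N_\R$ of $T\to T'$ is a maximal torus of $N_\R$, and it is anisotropic because it is fixed by
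the Cartan involution. As $T_N$ is connected, $X_*(T)\to X_*(T')$ is surjective.

The homomorphisms $\mathbb{S}\to T$ are the maps $h_\mu(z)=\mu(z)\overline{\mu(z)}$ with $\mu\in X_*(T)$. Choose $\mu$ so that $h_\mu$
lifts $h'$. Then $\mu+\iota\mu-w$ is a cocharacter of $T_N$ fixed by $\iota$, and hence is zero. Thus $h_\mu|\Gm=w$. The element $h_\mu(i)C^{-1}$ of
$T_N$ has square $1$, and so it equals $\lambda(-1)$ for some $\lambda\in X_*(T_N)$. As $h_\lambda(z)=\lambda(z/\bar z)$, the cocharacter
$\mu_0=\mu+\lambda$ has $h_{\mu_0}(i)=C$. For the same reason, every
\[
\mu\in\mu_0+2X_*(T_N)
\]
gives a homomorphism $h_\mu$ that lifts $h'$ and satisfies \ref{lift}(d). So also does each conjugate of $h_\mu$ by an element of $N(\R)$. This
proves all but (c).

\medskip
\emph{Step 4: genericity.} Suppose that $h'$ is generic and that $X(S)$ is cyclic. Then $X_*(G^{\mathrm{ab}})_\Q$ is cyclic, and the image of $\mu_0$
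generates its quotient $X_*(G'^{\mathrm{ab}})_\Q$. The kernel of the quotient map is the image of $X_*(T_N)_\Q$. Using \ref{cyclic}(b), we see that each of
the following conditions defines a nonempty Zariski open subset of $\mu_0+X_*(T_N)_\Q$:
\begin{itemize}
\item $\mu$ generates the $\Gamma$-module $X_*(G^{\mathrm{ab}})_\Q$;
\item $\mu$ centralizes none of the almost simple factors $N_j$ of $N^{\mathrm{der}}$ over $\Q$.
\end{itemize}
Choose $\mu\in\mu_0+2X_*(T_N)$ satisfying both.

For a $\Q$-subgroup $J$ of $G$, the $n\in N(\R)^+$ for which $nh_\mu n^{-1}$ factors through $J_\R$ form a closed analytic subset of the connected
manifold $N(\R)^+$. There are only countably many $J$, and so we can choose an $n$ lying in none of these subsets that are proper. Put $h=nh_\mu n^{-1}$, and
now let $J$ be the smallest $\Q$-subgroup through which $h$ factors. Then $J$ is also the smallest $\Q$-subgroup through which all the $N(\R)^+$-conjugates of $h_\mu$
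factor. Hence it is normalized by $N(\Q)\cap N(\R)^+$, which is Zariski dense in $N$. Moreover $\Lie(J)_\C$ contains $[\Lie(N_j)_\C,d\mu]\neq0$. Thus
$\Lie(J)\cap\Lie(N_j)$ is a nonzero ideal of $\Lie(N_j)$, and so $J\supset N^{\mathrm{der}}$. As $J$ maps onto $G'$, it maps onto $G/S$, and therefore contains
$G^{\mathrm{der}}$. It also maps onto $G^{\mathrm{ab}}$, by the choice of $\mu$. Hence $J=G$.
\end{proof}

\subsection{Proof of the theorem}

We first prove the necessity in (a). Let $q\colon\sT\to\sQ$ be a Hodge cover of an algebraic $\sQ$. After shrinking $\sT$, we may suppose that $\sT=\Rep(G)$
with $G$ the Mumford--Tate group of a polarizable Hodge structure. Then $\pi(\sQ)=q(H)$ with $H$ normal in the connected reductive group $G$. The image of $H$ in
$G^{\mathrm{ad}}$ is a product of simple factors. Hence $Z=H\cap Z(G)$, and $H/Z$ is connected. The Hodge cocharacter generates $X_*(G^{\mathrm{ab}})_\Q$. Therefore
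$X(Z(G))\approx X(G^{\mathrm{ab}})$ is cyclic, and so also is its quotient $X(Z)$.

For the sufficiency in (a), apply Proposition \ref{extend} to $\sQ_0\subset\sQ$ and the lift \ref{base}, taking for $M$ a splitting field of $Z$. Then
$X(S)\approx X(Z)\oplus Y$. The two summands are cyclic and have no constituent in common. Hence $X(S)$ is cyclic, and $h$ is generic.

For (b), let $D$ be the decomposition group fixing the slope function, and write $\sQ$ as the union of algebraic subtriples $\sQ_0\subset\sQ_1\subset\cdots$. Let $Z_n$ be
the centre of $\pi(\sQ_n)$. By \ref{centre}, $X(Z_n)\subset X(Z)$, and so \ref{slope} gives
\[
m_\rho(Z_n)\leq\dim\rho^D\qquad\text{for all }\rho.
\]
Starting from \ref{base}, apply Proposition \ref{extend} repeatedly, each time taking for $M$ a splitting field of the centre of the preceding group. We obtain lifts
$(G_n,q_n,\alpha_n,h_n)$ of the $\sQ_n$. The modules $Y$ added at different stages have no constituent in common, and so
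\[
m_\rho(Z(G_n)/Z_n)\leq\dim\rho-\dim\rho^D\qquad\text{for all }\rho.
\]
On adding the two inequalities, we find that $X(Z(G_n))$ is cyclic. By induction, every $h_n$ is generic. The categories $\Rep(G_n)$ therefore form an increasing sequence
of tannakian subcategories of $\Hdg$. Let $\sT$ be their union. By Proposition \ref{extend}(a), the pairs $(q_n,\alpha_n)$ patch to a pair $(q,\alpha)$ on $\sT$. Each $q_n$ is
a Hodge cover of $\sQ_n$, and so $q$ is a Hodge cover of $\sQ$.

Finally, (c) holds by construction: $\alpha$ is the required isomorphism, and in a lift the group $G/H$ is a quotient of the torus $S$. \qed

\begin{remark}
The hypotheses on $X(Z)$ were used only to make $h$ generic. Without them, the same construction shows that every countably generated polarized Tate triple over $\Q$ with
$w(-1)\neq1$ and $\pi(\sQ)/Z$ connected is a normal quotient of a neutral polarized Tate triple with connected fundamental group.
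\end{remark}

\section{Motives}

Let $k$ be an algebraically closed field of characteristic $p$, and let $\A$ be the restricted product of the $\Q_\ell$ with $\ell\neq p$. Let $\mathcal{S}$ be a countable
collection of smooth projective varieties over $k$ that contains an elliptic curve and is closed under products and disjoint unions. When $k$ is countable, $\mathcal{S}$ may
contain all smooth projective varieties, up to isomorphism. We consider two hypotheses.
\begin{itemize}
\item[(S)] The standard conjectures of Lefschetz and Hodge type hold for the varieties in $\mathcal{S}$ and $\ell$-adic cohomology, for all $\ell\neq p$.
\item[(T)] For one $\ell\neq p$, and every model of a variety $V\in\mathcal{S}$ over a finitely generated subfield of $k$, the Galois group acts semisimply on $H^*(V,\Q_\ell)$,
and the classes in $H^{2r}(V,\Q_\ell(r))$ fixed by an open subgroup are spanned by algebraic classes.
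\end{itemize}
Under (S), the numerical motives of the varieties in $\mathcal{S}$ form a polarized Tate triple $\Mot(k;\mathcal{S})$ over $\Q$ (Saavedra Rivano 1972, VI 4). \'Etale cohomology is
a fibre functor $\omega_f$ on it over $\A$. For abelian varieties, (S) is now known (see Milne 2026, \S3).

\begin{theorem}\label{motives}
Assume (S) and (T). There exist a tannakian category $\sT$ of polarizable rational Hodge structures, a $\Q$-valued fibre functor $\omega$ on a tannakian subcategory of $\sT$ consisting
of CM Hodge structures, and an equivalence
\[
\sT/\omega\longrightarrow\Mot(k;\mathcal{S}).
\]
The resulting functor $q\colon\sT\to\Mot(k;\mathcal{S})$ preserves weights, Tate objects, and polarizations, and $\omega_f\circ q\approx\omega_B\otimes\A$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and \ref{quot}, it suffices to show that the fundamental group is connected and that $X(Z)$ has a slope function at $p$.

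Let $\sQ'$ be the subtriple generated by a variety $V\in\mathcal{S}$. Spread $V$ out to a smooth projective family over a smooth geometrically connected variety $B$ over a finite field.
We may choose $B$ so that the Zariski closure $G_\ell$ of the image of its arithmetic fundamental group, acting on $H^*(V,\Q_\ell)\oplus\Q_\ell(1)$, is connected. By (T), $G_\ell$ is
reductive and has the same tensor invariants as the $\ell$-adic realization of $\pi(\sQ')$. The two groups are therefore equal, and so $\pi(\sQ')$ is connected.

Let $P$ be the largest commutative quotient of $\pi(\sQ')$. It is a torus over $\Q$, and $X(P)=X(Z')$, where $Z'$ is the centre of $\pi(\sQ')$. Choose a motive $W$ in $\sQ'$ on which
$\pi(\sQ')$ acts through a faithful action of $P$. Let $\gamma\in P(\Q_\ell)$ be the geometric Frobenius element at a closed point of $B$ with residue field of order $p^d$. It commutes with
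$G_\ell$ on $W$, and so lies in $\End(W)\otimes\Q_\ell$. For $e\in\End(W)$, specialization and the Lefschetz trace formula show that the trace of $\gamma e$ on the realization of $W$ is rational.
The trace form on the semisimple algebra $\End(W)$ is nondegenerate. Hence $\gamma\in\End(W)$, and so $\gamma\in P(\Q)$.

Fix a valuation $v$ of $\overline{\Q}$ with $v(p)=1$, and let $D$ be its decomposition group. Then
\[
\nu(\chi)=v(\chi(\gamma))/d
\]
defines a $D$-invariant linear form on $X(P)$. The geometric monodromy group has semisimple identity component (Deligne 1980, 1.3.9, 3.4.12), and so its image in $P$ is finite. Consequently,
$\nu$ does not depend on the closed point or on $B$, and the powers of $\gamma$ are Zariski dense in $P$.

Suppose that $\nu$ vanishes on all the conjugates of a character $\chi$. The number $\chi(\gamma)$ is a product of integer powers of Frobenius eigenvalues of smooth projective varieties. It is therefore
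a unit away from $p$, and its complex absolute values are all equal. By assumption it is also a unit above $p$, and so it is a root of unity. Hence $\chi=0$. Thus $\nu$ is a slope function on $X(Z')$.
These functions are compatible as $V$ varies, and so they define one on $X(Z)$.
\end{proof}

\begin{remark}
In the situation of the theorem, every motive is a direct summand of $qV$ for some Hodge structure $V$, and the algebraic correspondences from $qV$ to $qW$ are given by (\ref{hom}). Moreover,
$\omega_f(qV)\approx V\otimes\A$. For each $\ell$ satisfying (T), this isomorphism identifies the derived group of the connected $\ell$-adic monodromy group of $qV$ with the derived group of the
Mumford--Tate group of $V$, extended to $\Q_\ell$.
\end{remark}

\end{document}
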